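\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ab}{\overline a}
\newcommand{\rb}{\overline\rho}
\newcommand{\xb}{\overline x}
\newcommand{\cP}{\mathcal P}

\title{Concentration in a shifting and fluctuating environment:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a non-local parabolic Lotka--Volterra equation whose growth rate drifts at constant speed and oscillates periodically in time. Figueroa Iglesias and Mirrahimi showed that, for small mutations, the population concentrates on a trait lagging behind the averaged optimum, and they expanded the mean population size and the critical speed to first order. We give a short, self-contained proof of these results. All the regularity needed comes from one comparison of Gaussian kernels. The limit profile is identified by a monotonicity argument. The expansion of the Floquet eigenvalue is obtained by touching this profile with a parabola, using the same inequality that yields the Hamilton--Jacobi equation.
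\end{abstract}

\section{Introduction}

\subsection{Model and motivations}
Let $\widetilde n(t,x)$ be the density of individuals with trait $x\in\R$ in a population governed by
\[
\p_t\widetilde n-\e^2\p_{xx}\widetilde n=\widetilde n\Big[a(e(t),x-\e ct)-\int_\R\widetilde n(t,y)\,dy\Big].
\]
Here $\e>0$ measures the effect of mutations, the environmental state $e(t)$ is $T$-periodic, and the fitness landscape moves at speed $\e c$, with $c\ge0$. We write $a(t,x)$ for $a(e(t),x)$. In the moving frame, the periodic regime is described by
\begin{equation}\label{eq:n}
\left\{
\begin{array}{l}
\p_tn_\e-\e c\,\p_xn_\e-\e^2\p_{xx}n_\e=n_\e\,[a(t,x)-\rho_\e(t)],\qquad (t,x)\in\R\times\R,\\[1mm]
\rho_\e(t)=\int_\R n_\e(t,x)\,dx,\qquad n_\e(t+T,x)=n_\e(t,x)>0,
\end{array}\right.
\end{equation}
where $n_\e$ and $\rho_\e$ are required to be bounded. As $\e\to0$, one wants to know which trait is selected, how large the population is, and how fast a shift it can withstand. Figueroa Iglesias and Mirrahimi \cite{FM21} answered these questions in three theorems. The purpose of this article is to prove those theorems more simply.

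\subsection{Related works}
The Hamilton--Jacobi approach to selection--mutation models goes back to \cite{DJMP,PB}. Periodic environments without shift were treated in \cite{MPS,FM18}. Several fitness peaks are considered in \cite{LP} and, with a shift, in \cite{DSR}. For small diffusion limits of periodic-parabolic eigenvalues on an interval, see \cite{LLPZ}.

The closest work is \cite{FM21}, whose proof is the only one of the full result that we know. It obtains compactness from a heat kernel lower bound, a Bernstein gradient estimate and a barrier argument for equicontinuity in time. It identifies the limit through a control representation formula on large intervals. It expands the eigenvalue by building an approximate eigenfunction, whose corrector solves an equation that is singular at the optimal trait, and then applies an exponential separation theorem. None of these steps is needed below.

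We do keep several ideas from earlier work. The Hopf--Cole and Liouville transformations, the exponential barrier at infinity and the reduction to a logistic equation are used as in \cite{FM18,FM21}. Subtracting a time corrector is Evans' perturbed test function method \cite{Evans}, also used there. Lemma \ref{lem:harnack} is an elementary case of the parabolic Harnack inequality \cite{Moser}. An equal-time Harnack inequality appears in \cite{FM21} near the maximum of the eigenfunction; we use one at every point and between arbitrary times. Finally, the link between the first-order term of an eigenvalue and the second derivative of the limit phase is familiar from the harmonic approximation \cite{Simon} and from vanishing viscosity selection \cite{AIPS}.

\subsection{Mathematical assumptions}
A bar over a periodic function denotes its time average; thus $\ab(x)=\frac1T\int_0^Ta(t,x)\,dt$. We assume that
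\begin{equation}\tag{H1}\label{H1}
a \text{ is $T$-periodic in $t$},\qquad |a|\le d_0,\qquad a\in L^\infty(\R;C^3(K))\ \text{ for every compact interval } K.
\end{equation}
Set
\[
\cP=\p_t-\e c\,\p_x-\e^2\p_{xx}-a,\qquad \phi(t,x)=\int_0^t\big(a(s,x)-\ab(x)\big)\,ds .
\]
The function $\phi$ is $T$-periodic, and $\phi,\p_x\phi,\p_{xx}\phi$ are locally Lipschitz. Since $a$ may be discontinuous in time, equations are understood in the strong sense. The substitution $p=e^{\phi}v$ turns $\cP p=\lambda p$ into an equation with locally Lipschitz coefficients, so $v$ is of class $C^1$ in $t$ and $C^2$ in $x$. We use the parabolic maximum principles and interior estimates freely \cite{Lieb}.

On each interval $(-R,R)$, the operator $\cP$ with Dirichlet conditions has a principal eigenvalue $\lambda_R\ge-d_0$, with a positive $T$-periodic eigenfunction $p_R$, and this eigenvalue decreases as the interval grows \cite{Hess}. As in \cite{FM21}, the Floquet eigenvalue on the line is $\lambda_{c,\e}=\lim_{R\to\infty}\lambda_R$. Multiplying $p_R$ by $e^{cx/2\e}$ removes the drift and shows that
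\begin{equation}\label{eq:k}
k_\e:=-\lambda_{0,\e}=\frac{c^2}{4}-\lambda_{c,\e}.
\end{equation}
The rescaled critical speed is $c_\e^*=2\sqrt{\max(k_\e,0)}$. We assume that there are $\delta,R_0>0$ such that, for all small $\e$,
\begin{equation}\tag{Hc}\label{Hc}
a(t,x)+\lambda_{c,\e}\le-\delta\qquad\text{for all $t$ and all } |x|\ge R_0,
\end{equation}
and that the shift is subcritical:
\begin{equation}\tag{Hs}\label{Hs}
c<\liminf_{\e\to0}c_\e^*.
\end{equation}
By \eqref{eq:k} and \eqref{Hs}, there is $\lambda_m>0$ such that $-\lambda_{c,\e}\ge\lambda_m$ for all small $\e$. Only such $\e$ are considered. Some statements also require that
\begin{gather}
\ab\text{ attains its maximum at exactly one point }x_m,\tag{H2}\label{H2}\\
\text{there is exactly one }\xb\le x_m\text{ with }\ab(\xb)=\ab(x_m)-c^2/4.\tag{H3}\label{H3}
\end{gather}
The further hypothesis $\max\ab>0$ of \cite{FM21} will not be needed. Throughout,
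\[
c_2=-\frac c2+\sqrt{\delta+\frac{c^2}4}
\]
is the positive root of $\nu^2+c\nu=\delta$, and $C$ denotes constants independent of $\e$.

\subsection{Preliminary results}
The following facts concern a fixed $\e$. They are essentially known \cite{FM18,FM21}, and we include a direct proof.

\begin{proposition}\label{prop:per}
Assume \eqref{H1}, \eqref{Hc} and \eqref{Hs}.
\begin{itemize}
\item[(i)] There is a positive $T$-periodic function $p_\e$ such that
\begin{equation}\label{eq:p}
\cP p_\e=\lambda_{c,\e}\,p_\e,\qquad \max_{\R\times\R}p_\e=1,\qquad p_\e(t,x)\le e^{-c_2(|x|-R_0)/\e}.
\end{equation}
\item[(ii)] Problem \eqref{eq:n} has a unique solution. With $I_\e(t)=\int_\R p_\e\,dx$ and $Q_\e(t)=I_\e^{-1}\int_\R ap_\e\,dx$, it satisfies
\begin{equation}\label{eq:rho}
n_\e=\frac{\rho_\e\,p_\e}{I_\e},\qquad \rho_\e'=\rho_\e(Q_\e-\rho_\e),\qquad \rb_\e=-\lambda_{c,\e},\qquad \lambda_me^{-2d_0T}\le\rho_\e\le d_0 .
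\end{equation}
\end{itemize}
\end{proposition}

\subsection{The main results and the plan of the paper}
Define $\psi_\e$ by $n_\e=(2\pi\e)^{-1/2}\exp(\psi_\e/\e)$. The next three statements are the theorems of \cite[Section 1.5]{FM21}, with the corrections listed in Remark \ref{rem:corr}.

\begin{theorem}[Asymptotic behavior]\label{th:1}
Assume \eqref{H1}, \eqref{Hc} and \eqref{Hs}. Every sequence $\e\to0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] $\rho_\e$ converges uniformly to a positive $T$-periodic function $\widetilde\varrho$.
\item[(ii)] $\psi_\e$ converges locally uniformly to a function $\psi\in C(\R)$ of $x$ alone, which is a viscosity solution of
\begin{equation}\label{eq:HJ}
\left\{
\begin{array}{l}
-\big|\psi'+\frac c2\big|^2=\ab(x)-\rb-\frac{c^2}4,\qquad x\in\R,\\[1mm]
\max_\R\psi=0,\\[1mm]
-A_1x^2-\frac c2x-A_2\le\psi(x)\le c_1-c_2|x|.
\end{array}\right.
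\end{equation}
Here $\rb=\frac1T\int_0^T\widetilde\varrho\,dt$, and $A_1,A_2,c_1$ are positive constants.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness and identification]\label{th:2}
Assume \eqref{H1}--\eqref{H3}, \eqref{Hc} and \eqref{Hs}. Then the limits in Theorem \ref{th:1} hold for the whole family, and:
\begin{itemize}
\item[(i)] $\rb_\e=-\lambda_{c,\e}$.
\item[(ii)] $\rb_\e\to\rb=\ab(\xb)$, and the only viscosity solution of \eqref{eq:HJ} is the classical solution
\begin{equation}\label{eq:psi}
\psi(x)=\frac c2(\xb-x)+\int_{\xb}^{x_m}\sqrt{\ab(x_m)-\ab(y)}\,dy-\Big|\int_{x_m}^x\sqrt{\ab(x_m)-\ab(y)}\,dy\Big|.
\end{equation}
\item[(iii)] For every $t$, $n_\e(t,\cdot)\rightharpoonup\widetilde\varrho(t)\,\delta_{\xb}$ in the sense of measures, and $\widetilde\varrho$ is the unique positive $T$-periodic solution of
\begin{equation}\label{eq:varrho}
\widetilde\varrho\,'=\widetilde\varrho\,\big[a(t,\xb)-\widetilde\varrho\,\big].
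\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Asymptotic expansions]\label{th:3}
Assume \eqref{H1}, \eqref{H2}, \eqref{Hc} and \eqref{Hs}. Then, as $\e\to0$,
\begin{align*}
\rb_\e=-\lambda_{c,\e}&=\ab(x_m)-\frac{c^2}4-\e\sqrt{-\ab''(x_m)/2}+o(\e),\\
c_\e^*&=2\sqrt{\ab(x_m)}-\e\sqrt{-\frac{\ab''(x_m)}{2\,\ab(x_m)}}+o(\e).
\end{align*}
The case $\ab''(x_m)=0$ is included.
\end{theorem}

\begin{remark}\label{rem:corr}
The printed statement of Theorem \ref{th:1} in \cite{FM21} differs from ours in three places.
\begin{itemize}
\item[(a)] It omits the factor $1/T$ in $\rb$. The proof there uses the average, as we do.
\item[(b)] It has $c^2/2$ in place of $c^2/4$ in $c_2$. With that constant the upper bound on $\psi$ can fail, and the constant above is optimal (Appendix \ref{app:c2}).
\item[(c)] It does not mention subsequences, although its proof extracts them. Without \eqref{H2}, both $\rho_\e$ and $\psi_\e$ can fail to converge as $\e\to0$ (Appendix \ref{app:sub}).
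\end{itemize}
\end{remark}

Proposition \ref{prop:per} is proved in Section \ref{sec:per}. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:reg}, \ref{sec:uniq} and \ref{sec:exp}, respectively. The appendix serves only to justify Remark \ref{rem:corr}.

\section{The periodic solution}\label{sec:per}
In this section we prove Proposition \ref{prop:per}. We fix $\e$ and write $\lambda=\lambda_{c,\e}$.

\begin{lemma}\label{lem:max}
Let $\Omega=\{R_0<|x|<R\}$ with $R\le\infty$, and suppose that $a+\mu\le-\gamma<0$ in $\R\times\Omega$ for constants $\mu,\gamma$. If $z$ is $T$-periodic and bounded above, $(\cP-\mu)z\le0$ in $\R\times\Omega$, and $z\le0$ on $\R\times\p\Omega$, then $z\le0$ in $\R\times\Omega$.
\end{lemma}
\begin{proof}
The maximum principle gives $z(t,x)\le e^{-\gamma t}\sup z_+$ for $t\ge0$. Let $t\to\infty$ and use periodicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:per}]
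\textbf{Step 1: the eigenfunction.} Normalize $\max p_R=1$. For large $R$ we have $\delta_R:=\delta+\lambda-\lambda_R>0$, and $a+\lambda_R\le-\delta_R$ for $|x|\ge R_0$. Let $\nu_R>0$ solve $\nu^2+c\nu=\delta_R$, so that $\nu_R\to c_2$. The function $\zeta=e^{-\nu_R(|x|-R_0)/\e}$ satisfies
\[
(\cP-\lambda_R)\zeta\ge(\delta_R-c\nu_R-\nu_R^2)\zeta=0\qquad\text{for }|x|>R_0 .
\]
Lemma \ref{lem:max} gives $p_R\le\zeta$. In particular $p_R$ takes the value $1$ in $\{|x|\le R_0\}$. By interior estimates, a subsequence of $p_R$ converges locally uniformly to a periodic function $p_\e\ge0$ satisfying \eqref{eq:p}. It is positive by the strong maximum principle.

\textbf{Step 2: the logistic equation.} Let $Q$ be $T$-periodic with $|Q|\le d_0$ and $\overline Q>0$. In the unknown $y=1/\rho$, the equation $\rho'=\rho(Q-\rho)$ reads $y'=1-Qy$. It therefore has exactly one positive periodic solution, given by
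\[
\frac1{\rho(t)}=\int_0^\infty\exp\Big(-\int_{t-s}^tQ\Big)\,ds .
\]
Since $s\overline Q-2d_0T\le\int_{t-s}^tQ\le sd_0$, we have $\overline Qe^{-2d_0T}\le\rho\le d_0$. Averaging $(\log\rho)'=Q-\rho$ gives $\rb=\overline Q$.

\textbf{Step 3: existence.} Integrating the equation for $p_\e$ in $x$ gives $I_\e'/I_\e=Q_\e+\lambda$. Hence $\overline Q_\e=-\lambda\ge\lambda_m$. It also follows that $n=\rho(t)p_\e/I_\e$ solves \eqref{eq:n} if and only if $\rho$ is a positive periodic solution of $\rho'=\rho(Q_\e-\rho)$. By Step 2 there is exactly one solution of this form, and it satisfies \eqref{eq:rho}.

\textbf{Step 4: uniqueness.} Let $(n,\rho)$ solve \eqref{eq:n}. Then $q=n\exp\int_0^t(\rho-\rb)$ is positive, bounded and periodic, and $(\cP-\lambda)q=-(\rb+\lambda)q$ has a constant sign. So we can label $\{f,g\}=\{p_\e,q\}$ in such a way that $(\cP-\lambda)f\le0\le(\cP-\lambda)g$. Let $s$ be the maximum of $f/g$ over $\R\times[-R_0,R_0]$. By Lemma \ref{lem:max}, $f-sg\le0$ everywhere, with equality at some point. The strong maximum principle and periodicity give $f=sg$. Thus $n$ has the form considered in Step 3.
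\end{proof}

\section{Regularity estimate and passage to the limit}\label{sec:reg}
In this section we prove Theorem \ref{th:1}.

\subsection{A Harnack inequality}
\begin{lemma}\label{lem:harnack}
There is $H>1$, independent of $\e$, such that
\[
p_\e(t,x)\le H\,p_\e(s,y)\qquad\text{for all $t,s\in\R$ and }|x-y|\le\e .
\]
\end{lemma}
\begin{proof}
By periodicity we may take $t\in[T,2T]$ and $s\in[3T,4T]$. The fundamental solution of $\p_t-\e c\,\p_x-\e^2\p_{xx}$ is
\[
G_\tau(x)=(4\pi\e^2\tau)^{-1/2}\exp\big(-(x/\e+c\tau)^2/4\tau\big).
\]
Since $p_\e$ is bounded and $|a+\lambda_{c,\e}|\le2d_0$, the comparison principle gives
\begin{equation}\label{eq:gauss}
e^{-2d_0\tau}\,G_\tau*p_\e(0,\cdot)\le p_\e(\tau,\cdot)\le e^{2d_0\tau}\,G_\tau*p_\e(0,\cdot),\qquad\tau>0 .
\end{equation}
For $z\in\R$, put $\xi=(x-z)/\e+ct$ and $\eta=(y-x)/\e+c(s-t)$, so that $|\eta|\le1+3cT$. The Cauchy--Schwarz inequality gives $\frac{(\xi+\eta)^2}{s}\le\frac{\xi^2}t+\frac{\eta^2}{s-t}$. Therefore
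\[
\frac{G_t(x-z)}{G_s(y-z)}=\sqrt{\frac st}\,\exp\Big(\frac{(\xi+\eta)^2}{4s}-\frac{\xi^2}{4t}\Big)\le2\exp\frac{(1+3cT)^2}{4T}.
\]
Together with \eqref{eq:gauss} at $\tau=t$ and $\tau=s$, this proves the lemma.
\end{proof}

\subsection{Convergence along subsequences}
Set $w_\e=\e\log p_\e$ and $L=\log H$. Applying Lemma \ref{lem:harnack} in steps of length at most $\e$, we get
\begin{equation}\label{eq:lip}
|w_\e(t,x)-w_\e(s,y)|\le L\,(\e+|x-y|)\qquad\text{for all }t,s,x,y .
\end{equation}
So $w_\e$ is uniformly within $C\e$ of an $L$-Lipschitz function of $x$, namely the piecewise affine interpolant of $w_\e(0,\cdot)$ on $\e\mathbb Z$. By \eqref{eq:p}, $w_\e$ attains its maximum $0$ in $\{|x|\le R_0\}$. By the Arzel\`a--Ascoli theorem, along a subsequence $w_\e$ converges to an $L$-Lipschitz function $\psi(x)$, uniformly in $t$ and locally uniformly in $x$. Moreover
\[
\max\psi=0,\qquad -L(|x|+R_0)\le\psi(x)\le c_2R_0-c_2|x|,
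\]
which gives the last two lines of \eqref{eq:HJ}.

Lemma \ref{lem:harnack} at a maximum point of $p_\e$, and the decay in \eqref{eq:p}, give
\begin{equation}\label{eq:I}
2\e/H\le I_\e(t)\le C .
\end{equation}
With \eqref{eq:rho}, it follows that $\psi_\e-w_\e=\e\log\big(\sqrt{2\pi\e}\,\rho_\e/I_\e\big)\to0$ uniformly. Hence $\psi_\e\to\psi$ as well.

By \eqref{eq:rho}, the functions $\rho_\e$ are uniformly Lipschitz and bounded between two positive constants. Along a further subsequence they converge uniformly to a positive periodic function $\widetilde\varrho$. In particular
\begin{equation}\label{eq:klim}
k_\e=\rb_\e+\frac{c^2}4\longrightarrow\rb+\frac{c^2}4,\qquad\text{and}\qquad \ab(x)\le\rb-\delta\quad\text{for }|x|\ge R_0,
\end{equation}
where the inequality comes from averaging \eqref{Hc}.

\subsection{The Hamilton--Jacobi equation with constraint}
Put $u=\psi+\frac c2x$ and $F=\rb+\frac{c^2}4-\ab$. The first line of \eqref{eq:HJ}, in the viscosity sense, means that for smooth $\chi$
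\begin{equation}\label{eq:visc}
|\chi'|^2\ge F\ \text{ at local maxima of }u-\chi,\qquad |\chi'|^2\le F\ \text{ at local minima of }u-\chi .
\end{equation}
As usual, it suffices to check this at strict extrema. We keep track of the terms of order $\e$, because they will give Theorem \ref{th:3}.

\begin{lemma}\label{lem:touch}
Suppose that $w_\e\to\psi$ as above along a sequence $\e\to0$, and let $\chi\in C^2(\R)$. If $u-\chi$ has a strict local maximum at $x_0$, then there are points $x_\e\to x_0$ such that, for small $\e$,
\begin{equation}\label{eq:tmax}
k_\e\le\ab(x_\e)+\chi'(x_\e)^2+\e\chi''(x_\e)+C\e\big(|\chi'(x_\e)|+\e\big).
\end{equation}
If $u-\chi$ has a strict local minimum at $x_0$, then there are points $x_\e\to x_0$ such that, for small $\e$,
\begin{equation}\label{eq:tmin}
k_\e\ge\ab(x_\e)+\chi'(x_\e)^2+\e\chi''(x_\e)-C\e\big(|\chi'(x_\e)|+\e\big).
\end{equation}
\end{lemma}
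\begin{proof}
The function $h_\e=w_\e+\frac c2x-\e\phi$ is $T$-periodic, and it converges to $u$ uniformly in $t$ and locally uniformly in $x$. By \eqref{eq:p} and \eqref{eq:k}, it is a classical solution of
\[
k_\e=\ab(x)+(\p_xh_\e+\e\,\p_x\phi)^2+\e\,\p_{xx}h_\e+\e^2\p_{xx}\phi-\e^{-1}\p_th_\e .
\]
In the first case, for $r$ small, let $(t_\e,x_\e)$ maximize $h_\e-\chi$ over $\R\times[x_0-r,x_0+r]$. Then $x_\e\to x_0$. So for small $\e$ we have $\p_th_\e=0$, $\p_xh_\e=\chi'$ and $\p_{xx}h_\e\le\chi''$ at this point. Since $\p_x\phi$ and $\p_{xx}\phi$ are locally bounded, \eqref{eq:tmax} follows. The second case is symmetric.
\end{proof}

Letting $\e\to0$ in Lemma \ref{lem:touch} and using \eqref{eq:klim}, we obtain \eqref{eq:visc}. This proves Theorem \ref{th:1}.\qed

\section{Uniqueness and explicit identification}\label{sec:uniq}
In this section we prove Theorem \ref{th:2}. Part (i) is contained in \eqref{eq:rho}.

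\subsection{The limit profile}
\begin{lemma}\label{lem:id}
Let $\rb$ be a number such that $\ab\le\rb-\delta$ for $|x|\ge R_0$. Let $\psi\le0$ be a continuous viscosity solution of the first line of \eqref{eq:HJ}. Then $\rb=\max\ab-c^2/4$. If \eqref{H2} holds, then $u=\psi+\frac c2x$ satisfies
\begin{equation}\label{eq:u}
u(x)=u(x_m)-\Big|\int_{x_m}^x\sqrt{F(y)}\,dy\Big|,\qquad F=\ab(x_m)-\ab .
\end{equation}
\end{lemma}
\begin{proof}
We first draw two standard consequences from \eqref{eq:visc}. If $M^2>\sup F$ and $M$ exceeds the oscillation of $u$ on $[y-1,y+1]$, then the minimum of $u(x)+M|x-y|$ on that interval can only be at $x=y$. Hence $u$ is locally Lipschitz. A viscosity solution satisfies its equation wherever it is differentiable \cite[Chapter II]{BCD}, so $|u'|^2=F$ almost everywhere, and $F\ge0$. Second, taking $\chi$ constant shows that \emph{$u$ has no local maximum at a point where $F>0$.}

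We claim that $u$ is nonincreasing on any half-line $(x_0,\infty)$ on which $F>0$. Suppose instead that $u(x_1)<u(x_2)$ with $x_0<x_1<x_2$. For every $z\ge x_2$, the maximum of $u$ on $[x_1,z]$ is attained neither at $x_1$ nor in the interior, so it is attained at $z$. Thus $u$ is nondecreasing on $[x_2,\infty)$, and
\[
u'=\sqrt F\ge\sqrt{\delta+c^2/4}>c/2\qquad\text{for almost every large }x .
\]
This contradicts $u\le\frac c2|x|$ and proves the claim. In the same way, $u$ is nondecreasing on any half-line $(-\infty,x_0)$ on which $F>0$.

If $F$ were positive on all of $\R$, then $u$ would be constant, contrary to $|u'|^2=F$. So $\min F=0$, that is, $\rb=\max\ab-c^2/4$. Under \eqref{H2}, $F$ is positive on both sides of $x_m$. Hence $u'=\sqrt F$ a.e.\ on the left and $u'=-\sqrt F$ a.e.\ on the right, which is \eqref{eq:u}.
\end{proof}

By \eqref{eq:klim}, the lemma applies to every limit in Theorem \ref{th:1}. Under \eqref{H2} it determines $\rb$, and it determines the solution $\psi$ of \eqref{eq:HJ} up to a constant, which is fixed by $\max\psi=0$. Therefore, \emph{under \eqref{H2}, the whole families $w_\e$, $\psi_\e$ and $\rb_\e$ converge.}

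By \eqref{eq:u}, $\psi$ is of class $C^1$, with $\psi'=-\frac c2-\operatorname{sgn}(x-x_m)\sqrt F$. Under \eqref{H3}, this derivative vanishes only at $\xb$. Hence $\psi(\xb)=0$ and $\psi<0$ elsewhere. The condition $\psi(\xb)=0$ turns \eqref{eq:u} into \eqref{eq:psi}, and $\rb=\ab(x_m)-c^2/4=\ab(\xb)$. This proves (ii).

\subsection{The Dirac mass and the limit of the population size}\label{sec:dirac}
Fix $r>0$. Since $\psi<0$ away from $\xb$, there is $\beta>0$ such that, for small $\e$, $w_\e\le-\beta$ on $\{|x-\xb|\ge r,\ |x|\le R_0+1\}$. Using \eqref{eq:p} for $|x|\ge R_0+1$, and then \eqref{eq:I}, we find
\[
\frac1{I_\e(t)}\int_{|x-\xb|\ge r}p_\e(t,x)\,dx\le\frac C\e\big(e^{-\beta/\e}+e^{-c_2/\e}\big)\longrightarrow0 .
\]
So the probability densities $n_\e/\rho_\e=p_\e/I_\e$ converge to $\delta_{\xb}$, and $Q_\e(t)\to a(t,\xb)$, uniformly in $t$. By \eqref{eq:rho}, every limit $\widetilde\varrho$ of $\rho_\e$ is a positive periodic solution of \eqref{eq:varrho}. Since $\ab(\xb)=\rb>0$, this solution is unique by Step 2 of Section \ref{sec:per}. Hence the whole family $\rho_\e$ converges, and (iii) follows.\qed

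\section{Approximation of the eigenvalue}\label{sec:exp}
In this section we prove Theorem \ref{th:3}. Translate so that $x_m=0$, and set $\omega=\sqrt{-\ab''(0)/2}\ge0$. By Section \ref{sec:uniq}, Lemma \ref{lem:touch} applies to the whole family, with $u$ given by \eqref{eq:u}. As $x\to0$,
\[
F(x)=\ab(0)-\ab(x)=\omega^2x^2+o(x^2),\qquad u(x)=u(0)-\frac\omega2x^2+o(x^2).
\]
We use the test function $\chi(x)=-\theta x^2/2$ at $x_0=0$. Since $\chi'(x_\e)\to0$, the last term in \eqref{eq:tmax} and \eqref{eq:tmin} is $o(\e)$.

If $\theta>\omega$, then $u-\chi$ has a strict local minimum at $0$, and $F(x)\le\theta^2x^2$ near $0$. So \eqref{eq:tmin} gives
\[
k_\e-\ab(0)\ge\theta^2x_\e^2-F(x_\e)-\e\theta+o(\e)\ge-\e\theta+o(\e).
\]
If $0<\theta<\omega$, then $u-\chi$ has a strict local maximum at $0$, and $F(x)\ge\theta^2x^2$ near $0$. By \eqref{eq:u} and \eqref{H2}, both facts also hold for $\theta=0$, whatever the value of $\omega$. So \eqref{eq:tmax} gives
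\[
k_\e-\ab(0)\le\theta^2x_\e^2-F(x_\e)-\e\theta+o(\e)\le-\e\theta+o(\e).
\]
Let $\theta\to\omega$ in both estimates, taking $\theta=0$ in the second one if $\omega=0$. We obtain
\[
k_\e=\ab(x_m)-\e\omega+o(\e).
\]
Now $\rb_\e=-\lambda_{c,\e}=k_\e-c^2/4$ and $c_\e^*=2\sqrt{k_\e}$, while $\ab(x_m)=\lim k_\e\ge\lambda_m>0$. Both expansions follow.\qed

\appendix
\section{Two examples}

\subsection{The decay constant}\label{app:c2}
Take $c=1$ and a smooth function $a=a(x)$ which vanishes for $|x|\ge1$ and has a unique maximum $a(0)=1$. The Rayleigh quotient shows that $\lambda_{0,\e}\to-1$, so $\lambda_{c,\e}\to-3/4$ and $c_\e^*\to2$. Thus \eqref{Hs} holds, and \eqref{Hc} holds with $R_0=1$ and any $\delta<3/4$. By \eqref{eq:u}, $\psi'=1/2$ for $x\le-1$. Hence a bound $\psi\le c_1-\nu|x|$ requires $\nu\le1/2$. As $\delta\uparrow3/4$, our constant $c_2$ tends to $1/2$, whereas $-\frac c2+\sqrt{\delta+c^2/2}$ tends to $(\sqrt5-1)/2>1/2$.

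\subsection{The need for subsequences}\label{app:sub}
This example uses the known sensitivity of double wells to small asymmetries \cite{JMS}; see \cite{Zhang} for a related construction with profiles that alternate across scales. Let $J_\pm=(\pm1-\frac14,\pm1+\frac14)$. Choose $V\in C^3(\R)$, positive except at $\pm1$ and equal to $1$ for $|x|\ge2$, such that
\[
V(\pm1+y)=y^4g_\pm(y),\qquad g_\pm(y)=2\pm\sin\log\log(1/|y|),\qquad 0<|y|\le\tfrac14 .
\]
Choose $b\in C_c^\infty((0,2))$ with $b=1$ on $J_+$, and take
\[
c=0,\qquad a(t,x)=1-V(x)+b(x)\cos(2\pi t/T).
\]

Let $\mu_\e^\pm$ be the first Dirichlet eigenvalue of $-\e^2\p_{xx}+V$ on $J_\pm$, and rescale $y=\e^{1/3}z$. The potentials $z^4g_\pm(\e^{1/3}z)$ lie between $z^4$ and $3z^4$, and they differ from $z^4g_\pm(\e^{1/3})$ by $o(1)$ locally uniformly. The Rayleigh quotient therefore gives
\[
\mu_\e^\pm=\e^{4/3}\big(\kappa\,g_\pm(\e^{1/3})^{1/3}+o(1)\big),
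\]
where $\kappa>0$ is the ground state energy of $-\p_{zz}+z^4$. On each $J_\pm$ the function $\phi$ depends only on $t$, so domain monotonicity gives $\mu_\e:=1+\lambda_{0,\e}\le\mu_\e^\pm$. In particular \eqref{Hc} and \eqref{Hs} hold. Moreover, the time average $v$ of $e^{-\phi}p_\e$ solves $-\e^2v''+Vv=\mu_\e v$ on $J_\pm$.

Take a sequence $\e\to0$ with $g_+(\e^{1/3})=3$, along which $\psi_\e\to\psi$. Then $g_-(\e^{1/3})=1$, so $\mu_\e^+-\mu_\e\ge\e^2$ for small $\e$. Let $\eta\in C_c^\infty(J_+)$ equal $1$ near $x=1$. Multiplying the equation for $v$ by $\eta^2v$ gives
\[
\e^2\int\eta^2v^2\le(\mu_\e^+-\mu_\e)\int\eta^2v^2\le\e^2\int(\eta')^2v^2 .
\]
Since $\e\log v\to\psi$ locally uniformly, $\psi(1)\le\max_{\operatorname{supp}\eta'}\psi$. By Lemma \ref{lem:id} and its proof, $F=V$ and $\psi$ can reach its maximum $0$ only at $\pm1$. Hence $\psi(1)<0$, and $\psi$ vanishes only at $-1$. The argument of Section \ref{sec:dirac} then gives $\rho_\e\to1$.

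Along a sequence with $g_-(\e^{1/3})=3$, the same reasoning shows that any limit $\psi$ vanishes only at $+1$. In that case $\rho_\e$ tends to the positive periodic solution of $\varrho'=\varrho\,(1+\cos(2\pi t/T)-\varrho)$, which is not constant. So neither $\psi_\e$ nor $\rho_\e$ has a limit as $\e\to0$.

\begin{thebibliography}{99}
\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton--Jacobi equation, \emph{Discrete Contin. Dyn. Syst. Ser. B} 5 (2005), 513--528.
\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, 1997.
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005), 257--271.
\bibitem{DSR} M. H. Duong, F. Spill and B. van Rensburg, Adaptive dynamics of diverging fitness optima, arXiv:2311.00829.
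\bibitem{Evans} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem{FM18} S. Figueroa Iglesias and S. Mirrahimi, Long time evolutionary dynamics of phenotypically structured populations in time-periodic environments, \emph{SIAM J. Math. Anal.} 50 (2018), 5537--5568.
\bibitem{FM21} S. Figueroa Iglesias and S. Mirrahimi, Selection and mutation in a shifting and fluctuating environment, arXiv:2103.07317 (2021).
\bibitem{Hess} P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity}, Pitman Res. Notes Math. 247, Longman, 1991.
\bibitem{JMS} G. Jona-Lasinio, F. Martinelli and E. Scoppola, New approach to the semiclassical limit of quantum mechanics I, \emph{Comm. Math. Phys.} 80 (1981), 223--254.
\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
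\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou, Asymptotics of the principal eigenvalue for a linear time-periodic parabolic operator II: Small diffusion, \emph{Trans. Amer. Math. Soc.} 374 (2021), 4895--4930.
\bibitem{LP} T. Lorenzi and C. Pouchol, Asymptotic analysis of selection-mutation models in the presence of multiple fitness peaks, arXiv:1903.12421.
\bibitem{MPS} S. Mirrahimi, B. Perthame and P. E. Souganidis, Time fluctuations in a population model of adaptive dynamics, arXiv:1306.0376.
\bibitem{Moser} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.
\bibitem{PB} B. Perthame and G. Barles, Dirac concentrations in Lotka--Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008), 3275--3301.
\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues I, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.
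\bibitem{Zhang} K. Zhang, Regularity effects on the small-diffusion asymptotics of the principal eigenvalue: non-convergence and convergence, arXiv:2610.37259.
\end{thebibliography}

\end{document}
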